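\documentclass[conference,10pt]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{braket}
\allowdisplaybreaks

\begin{document}

\title{Exact Worst-Case Distance of the Bosonic Occupancy State from the Canonical State}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
A system of $N$ bosons taken from a universe of $U$ bosons with given occupancy numbers has a multivariate hypergeometric occupancy distribution, which tends to the canonical multinomial distribution as $U\rightarrow\infty$. The paper finds the largest relative entropy between the two for every $U$, $N$ and number $d$ of levels. The maximum is always attained by a condensate accompanied by a flat cloud. Up to $N/U=0.59$ the cloud has one boson per level, and up to $N/U=0.7$ the relative entropy obeys a closed-form bound with optimal constant, which improves on the bounds of Stam and of Harremo\"es and Mat\'u\v{s}. The same maximum is the exact worst-case error of the classical finite de Finetti theorem in relative entropy. Finally, for $N\leq U/2$, the difference between the entropies of the two distributions is bounded with an asymptotically optimal constant, and a necessary and sufficient condition for it to vanish is given.

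\vspace{0.5cm}

{\em Keywords:}\hspace{0.2cm}{\bf Occupancy Numbers, Sampling Without Replacement, Relative Entropy, Canonical Typicality, Finite de Finetti Theorem, Majorization.}
\end{abstract}

\section{Introduction}

The canonical ensemble is traditionally justified by an environment much larger than the system. Canonical typicality \cite{popescu,goldstein} brought this argument to universes in a pure state, and Spalvieri \cite{spalvieri} worked it out for $U$ bosons with definite occupancy numbers. He found that $N$ of them are described by the multivariate hypergeometric distribution, which becomes multinomial as $U\rightarrow\infty$. He also observed that the entropy of the multinomial exceeds that of the hypergeometric by a non-negative amount, which he called {\em empirical information}. These statements do not say how large the error can be in a finite universe, or what happens when $N$ and the number $d$ of occupied levels grow with $U$.

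In probability theory this is the old comparison between drawing without and with replacement from an urn with $d$ colors \cite{df}. For the relative entropy $D$ between the two, Stam \cite{stam} proved
\begin{equation}
D\leq\frac{(d-1)N(N-1)}{2(U-1)(U-N+1)},\label{stam}
\end{equation}
and Harremo\"es and Mat\'u\v{s} \cite{hm} proved
\begin{align}
D&\leq(d-1)\left(\log\frac{U-1}{U-N}-\frac NU+\frac1{U-N+1}\right),\label{hmup}\\
D&\geq(d-1)\frac{N(N-1)}{4(U-1)^2}.\label{hmlow}
\end{align}
They write:

{\em We have not achieved simple expressions for upper bounds that are asymptotically tight.}
\newline Bounds that depend on the composition of the urn are given by Mat\'u\v{s} \cite{matus} and by Johnson, Gavalakis and Kontoyiannis \cite{jgk}. The latter authors also compute $D$ for the two-color urn $(U-1,1)$, and note that for large $U$ it exceeds the value of the balanced urn when $N/U$ is below about $0.88$. To the best of our knowledge, the urn that maximizes $D$ has not been determined.

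Upper bounds on $D$ yield finite de Finetti theorems, see the review \cite{gjk}. Song, Attiah and Yu \cite{song} found the exact worst-case error when the alphabet is unrestricted. For an alphabet of size $c$, and with $k,n$ in place of $N,U$, the following question is left in \cite{jgk}:

{\em we do not know whether the linear dependence on the alphabet size $c$ is optimal for the de Finetti problem under optimal rates in $k,n$.}
\newline The recent quantum de Finetti theorems \cite{jeronimo,ye} cover more general states than ours. They bound the trace distance and the max-relative entropy at order $N/U$, and do not resolve the order $(N/U)^2$ that is at stake here.

This paper solves the maximization. We write $D$ as a sum over the colors of one function, and we prove that this function has at most one inflection point. This gives the form of the worst universe for all $U$, $N$ and $d$. It also gives the exact range of validity, which includes $N\leq0.7\,U$, of the bound
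\[
D\leq\frac{d-1}{U-1}\log\frac{U^N(U-N)!}{U!}.
\]
We then show that no other mixture of product states does better than the multinomial, which answers the question of \cite{jgk}. For the empirical information $\Delta$ and $N\leq U/2$ we prove
\[
\Delta\leq\frac{U+1}{U-1}\cdot\frac{d-1}{2}\log\frac{U}{U-N}.
\]
Both bounds are asymptotically attained, the first by a condensed universe and the second by a flat one.

The paper is organized as follows. Section II fixes the notation. Section III derives the expansion of the relative entropy and its inflection property. Section IV finds the worst universe. Section V treats arbitrary priors and the de Finetti problem. Section VI bounds the empirical information, and Section VII applies the bounds to a gas with many occupied levels. Section VIII lists what remains open and Section IX concludes.

\section{The bosonic occupancy state}

Throughout the paper $2\leq N\leq U$, $\alpha=N/U$, logarithms are natural, $E\{\cdot\}$ is the expectation, and $(a)_r=a(a-1)\cdots(a-r+1)$. The one-particle levels are called colors. The universe is in the bosonic eigenstate $\ket{\bar u}$, the normalized sum of all the product basis vectors that have $u_c$ bosons of color $c$. Unless otherwise stated we list only the occupied colors, so $\bar u=(u_1,\ldots,u_d)$ has positive entries with sum $U$. We put $p_c=u_c/U$ and $q_c=1-p_c$.

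Tracing out $U-N$ bosons leaves the state \cite{spalvieri}
\[
\hat\nu_{\bar u}=\sum_{\bar n}P_{\bar u}(\bar n)\ket{\bar n}\bra{\bar n},\quad
P_{\bar u}(\bar n)=W(\bar n)\frac{\prod_c(u_c)_{n_c}}{(U)_N},
\]
where $W(\bar n)=N!/\prod_cn_c!$. The canonical state with the same one-particle distribution is
\[
\hat\nu_{\rm emp}=\sum_{\bar n}P_{\rm emp}(\bar n)\ket{\bar n}\bra{\bar n},\quad
P_{\rm emp}(\bar n)=W(\bar n)\prod_cp_c^{n_c}.
\]
We study the relative entropy and the empirical information,
\[
D(\bar u)=D(\hat\nu_{\bar u}\|\hat\nu_{\rm emp}),\quad
\Delta(\bar u)=S(\hat\nu_{\rm emp})-S(\hat\nu_{\bar u}),
\]
where $S(\cdot)$ is the von Neumann entropy. The two states are diagonal in the same basis, so both quantities equal their classical counterparts for $P_{\bar u}$ and $P_{\rm emp}$.

We write ${\rm Hyp}(U,u,N)$ for the distribution of the number of marked balls in $N$ draws without replacement from $U$ balls, $u$ of which are marked. Under $P_{\bar u}$ we have $n_c\sim{\rm Hyp}(U,u_c,N)$. The probability that $r$ given balls are all drawn is
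\[
\pi_r=(N)_r/(U)_r\leq\alpha^r,
\]
with $\pi_r=0$ for every $r>N$. Hence
\begin{equation}
E\left\{\binom nr\right\}=\binom ur\pi_r,\quad n\sim{\rm Hyp}(U,u,N).\label{moments}
\end{equation}
We also use Maclaurin's inequality \cite{hlp}: if the balls carry non-negative numbers, the expected product of $N$ of them drawn without replacement is at most the $N$-th power of the mean of all the numbers.

\section{Relative entropy as a sum over the colors}

Taking the expectation of $\log(P_{\bar u}/P_{\rm emp})$ one gets, as in \cite{jgk},
\begin{equation}
D(\bar u)=\psi(U)-\sum_c\psi(u_c),\quad
\psi(u)=E\left\{\log\frac{u^n}{(u)_n}\right\},\label{psi}
\end{equation}
with $n\sim{\rm Hyp}(U,u,N)$. In particular $\psi(1)=0$ and $\psi(U)=\log(U^N/(U)_N)$. We expand $\psi$ in the moments (\ref{moments}). The first two terms of this expansion appear in Proposition 1.2 of \cite{jgk}, and integrals with the kernel below are used for entropies in \cite{cheraghchi}.

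Let $L(x)=-\log(1-x)$. For $0\leq i<u$, Frullani's integral reads
\begin{equation}
\log\frac u{u-i}=\int_0^1\frac{(1-x)^{u-1}\big((1-x)^{-i}-1\big)}{L(x)}\,dx.\label{frullani}
\end{equation}
With $t=x/(1-x)$ we have $(1-x)^{-i}=(1+t)^i$ and
\[
\sum_{i=0}^{n-1}\big((1+t)^i-1\big)=\sum_{r\geq2}\binom nrt^{r-1}.
\]
Summing (\ref{frullani}) over $i<n$ and using (\ref{moments}) gives
\begin{equation}
\psi(u)=\sum_{r=2}^u\pi_r\binom ur\int_0^1\frac{x^{r-1}(1-x)^{u-r}}{L(x)}\,dx.\label{psiint}
\end{equation}
The kernel has Gregory's expansion
\begin{equation}
\frac x{L(x)}=\int_0^1(1-x)^t\,dt=1-\sum_{j\geq0}g_jx^{j+1},\label{gregory}
\end{equation}
where
\[
g_j=\frac1{(j+1)!}\int_0^1t\prod_{i=1}^j(i-t)\,dt>0.
\]
Here $g_0=1/2$ and $g_1=1/12$, and letting $x\rightarrow1$ shows that $\sum_jg_j=1$. Define
\begin{equation}
w_r(u)=\begin{cases}
\dfrac u{r-1},&u\leq r-1,\\[2mm]
\displaystyle\sum_{j\geq0}g_j\prod_{i=0}^{j-1}\frac{r+i}{u+1+i},&u\geq r-1.
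\end{cases}\label{w}
\end{equation}
Both lines equal $1$ at $u=r-1$. Thus $w_r$ rises linearly to $1$ and then decreases to $1/2$.

We substitute (\ref{gregory}) in (\ref{psiint}) and evaluate the Beta integrals. The coefficient of $\pi_r$ becomes
\[
\frac1r\left(\frac u{r-1}-w_r(u)\right),
\]
which is also correct for $r>u$, where it is zero. Therefore $\psi(u)=u\phi(1)-\phi(u)$, with
\begin{equation}
\phi(u)=\sum_{r=2}^N\frac{\pi_r}rw_r(u).\label{phi}
\end{equation}
The linear terms cancel in (\ref{psi}), and we obtain the exact formula
\begin{equation}
D(\bar u)=\sum_{c=1}^d\phi(u_c)-\phi(U).\label{sum}
\end{equation}
For $u=2,3$, the integrals in (\ref{psiint}) follow from (\ref{frullani}):
\begin{equation}
\psi(2)=\pi_2\log2,\quad\psi(3)=3\pi_2\log\tfrac32+\pi_3\log\tfrac43,\label{small}
\end{equation}
and correspondingly
\begin{equation}
\begin{gathered}
w_2(2)=2-2\log2,\quad w_2(3)=3-6\log\tfrac32,\\
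w_3(3)=\tfrac32-3\log\tfrac43.
\end{gathered}\label{wsmall}
\end{equation}

We now determine the shape of $\phi$, which (\ref{phi}) defines on all the positive integers. Each $w_r$ has a concave corner at $u=r-1$ and is convex elsewhere, so at each point one corner competes with the curvature of the earlier terms. For $m\geq3$ let
\[
C_m=m(m-1)\big(\phi(m)-2\phi(m-1)+\phi(m-2)\big),
\]
and let
\[
\omega(x)=\sum_{j\geq1}j(j+1)g_jx^{j-1}>0.
\]
Since $\int_0^1(1-x)\omega(x)dx=\sum_{j\geq1}g_j$ is finite, $\omega$ can be integrated against any polynomial that vanishes at $x=1$.

We compute the coefficient of $\pi_r$ in $C_m$. For $r>m$ it is zero, because $w_r$ is linear up to $m$. For $2\leq r\leq m-1$ the second line of (\ref{w}) applies at all three points. The second difference of $u!/(u+j)!$ centered at $u=m-1$ is $j(j+1)(m-2)!/(m+j)!$, so the coefficient is
\begin{align*}
&\sum_{j\geq1}j(j+1)g_j\frac{m!\,(r+j-1)!}{r!\,(m+j)!}\\
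&\qquad=\int_0^1\omega(x)\binom mrx^r(1-x)^{m-r}dx.
\end{align*}
For $r=m$, using $\sum_jg_j=1$, the coefficient is
\begin{align*}
&(m-1)\Big(\sum_{j\geq0}\frac{mg_j}{m+j}-2+\frac{m-2}{m-1}\Big)\\
&\quad=-\sum_{j\geq0}g_j\frac{m(j+1)}{m+j}
=-\frac12+\int_0^1\omega(x)(x^m-1)dx.
\end{align*}
Put $\tilde\pi_r=\pi_r$ for $r\geq2$ and $\tilde\pi_0=\tilde\pi_1=0$. Let $R$ be binomial with parameters $(m,x)$, and let $B_m(x)=E\{\tilde\pi_R\}$. Collecting the coefficients,
\begin{equation}
C_m=-\frac{\pi_m}2+\int_0^1\omega(x)\big(B_m(x)-\pi_m\big)dx.\label{cm}
\end{equation}

If $m>N$, then $\pi_m=0$ and $C_m>0$. Suppose that $3\leq m\leq N$. The ratio $\theta_r=\pi_{r+1}/\pi_r$ equals $(N-r)/(U-r)$ for $r<N$ and zero for $r=N$, so it lies in $[0,1]$ and does not increase with $r$. Conditioning on the last of $m+1$ Bernoulli trials,
\begin{align*}
B_{m+1}(x)-\theta_mB_m(x)&=(1-x)(1-\theta_m)E\{\tilde\pi_R\}\\
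&\quad+xE\{\tilde\pi_{R+1}-\theta_m\tilde\pi_R\}.
\end{align*}
Both terms are non-negative, because $R\leq m$. Since $\pi_{m+1}=\theta_m\pi_m$, equation (\ref{cm}) gives
\begin{equation}
C_{m+1}\geq\theta_mC_m.\label{recursion}
\end{equation}
Hence, once $C_m$ is non-negative, it remains so. In terms of the increments $\delta(u)=\phi(u+1)-\phi(u)$, we conclude that {\em there is an integer $k\geq1$ such that}
\begin{equation}
\delta(1)>\cdots>\delta(k)\leq\delta(k+1)\leq\delta(k+2)\leq\cdots.\label{valley}
\end{equation}
Moreover, $k=1$ exactly when $C_3\geq0$. By (\ref{small}),
\[
C_3/6=2\psi(2)-\psi(3)=\pi_2\log\tfrac{32}{27}-\pi_3\log\tfrac43.
\]
So {\em $\phi$ is convex on the positive integers if and only if}
\begin{equation}
N-2\leq\theta^*(U-2),\quad\theta^*=\frac{\log(32/27)}{\log(4/3)}=0.590\ldots\label{threshold}
\end{equation}
This condition holds whenever $N\leq0.59\,U$.

\section{Empirical approach}

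In the empirical approach $\bar u$ is the known result of a measurement, and we ask which result puts the system farthest from the canonical state. For $2\leq d\leq U$, let $D^*(U,N,d)$ be the maximum of $D(\bar u)$ over the universes with at most $d$ occupied colors. Merging two colors maps $P_{\bar u}$ and $P_{\rm emp}$ to the corresponding distributions of the merged urn. By data processing, splitting a color cannot decrease $D$, so we may assume that exactly $d$ colors are occupied.

We apply to (\ref{sum}) the usual exchange argument for functions with one inflection point. Take a maximizer whose largest entry is $u_1$, and let $k$ be as in (\ref{valley}). If $u_c>k$ for some $c\neq1$, moving one boson from color $c$ to color $1$ changes $D$ by
\[
\delta(u_1)-\delta(u_c-1)\geq0.
\]
We repeat this move until $u_c\leq k$ for all $c\neq1$. Then, if $u_a\geq u_b+2$ with $a,b\neq1$, moving one boson from $a$ to $b$ changes $D$ by
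\[
\delta(u_b)-\delta(u_a-1)\geq0.
\]
After finitely many moves we reach the main result. {\em For all $U$, $N$ and $d$, the maximum is attained by a universe made of one most populated color (the condensate) and of $d-1$ colors whose occupancy numbers differ by at most one (the cloud).} Calling $m$ the number of bosons in the cloud,
\begin{align}
D^*(U,N,d)=\max_{d-1\leq m<U}\Big[&(d-1)\,\phi\Big(\frac m{d-1}\Big)\nonumber\\
&+\phi(U-m)-\phi(U)\Big],\label{main}
\end{align}
where $m$ is an integer and $\phi$ is interpolated linearly between integers.

Under (\ref{threshold}) we have $k=1$, so {\em the worst universe is $(U-d+1,1,\ldots,1)$ and}
\begin{equation}
D^*(U,N,d)=\log\frac{U^N}{(U)_N}-\psi(U-d+1).\label{closed}
\end{equation}
In this range (\ref{sum}) is a sum of values of a convex function. Thus $D$ is Schur-convex among the universes with $d$ occupied colors, that is, it is monotone under majorization \cite{hlp}. In particular, the flattest of these universes is the closest to the canonical state. The threshold (\ref{threshold}) is exact for this property when $3\leq d\leq U-2$. If it fails, then $C_3<0$, and replacing two entries $(2,2)$ with $(3,1)$ strictly decreases $D$.

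A bound simpler than (\ref{closed}) holds in a wider range. {\em The inequality
\begin{equation}
D(\bar u)\leq\frac{d-1}{U-1}\log\frac{U^N}{(U)_N}\label{linear}
\end{equation}
holds for all $d$ and all $\bar u$ if and only if}
\begin{equation}
\log\frac{U^N}{(U)_N}\leq\frac{N(N-1)}U\log2.\label{condition}
\end{equation}
To prove it, let
\[
h(u)=\psi(u)-\frac{u-1}{U-1}\psi(U),
\]
so that $h(1)=h(U)=0$. By (\ref{psi}), inequality (\ref{linear}) says that $\sum_ch(u_c)\geq0$. By (\ref{small}), condition (\ref{condition}) says that $h(2)\geq0$. The universe $(2,1,\ldots,1)$ shows that the condition is necessary. Conversely, the increments of $h$ are a constant minus $\delta(u)$, so by (\ref{valley}) they first increase and then do not increase. If the first increment $h(2)$ is non-negative, they can change sign only from positive to negative. Since $h$ vanishes at both ends, $h\geq0$ on $\{1,\ldots,U\}$. The coefficient of $d-1$ in (\ref{linear}) cannot be reduced, because equality holds at $d=U$.

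To make (\ref{condition}) explicit, let
\[
\gamma(\alpha)=\alpha+(1-\alpha)\log(1-\alpha)=\sum_{i\geq1}\frac{\alpha^{i+1}}{i(i+1)}.
\]
We have $\sum_{j=1}^{N-1}j^i\leq(N-1)N^i/(i+1)$ by induction on $N$, the inductive step being Bernoulli's inequality $1+i/N\leq(1+1/N)^i$. Therefore
\[
\log\frac{U^N}{(U)_N}=\sum_{i\geq1}\frac1{iU^i}\sum_{j=1}^{N-1}j^i\leq(N-1)\frac{\gamma(\alpha)}\alpha.
\]
The ratio $\gamma(\alpha)/\alpha^2$ increases from $1/2$ to $1$. Let $\alpha^*$ be the point where it equals $\log2$. The ratio is below $0.692$ at $0.70$ and above $0.696$ at $0.71$, so $0.70<\alpha^*<0.71$. Condition (\ref{condition}) holds for $\alpha\leq\alpha^*$, and since $(N-1)/(U-1)\leq\alpha$ we get
\begin{equation}
D(\bar u)\leq(d-1)\,\gamma(N/U),\quad N\leq\alpha^*U.\label{gamma}
\end{equation}

Finally, we let $U\rightarrow\infty$ with $N/U\rightarrow s\in(0,1)$ and $2\leq d=o(U)$. Since $0\leq w_r\leq1$ and $\pi_r\leq\alpha^r$, the function $\phi$ converges uniformly in $u$ to
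\[
\phi_s(u)=\sum_{r\geq2}\frac{s^r}rw_r(u),
\]
and
\begin{equation}
\lim_{u\rightarrow\infty}\phi_s(u)=\tfrac12\big(-\log(1-s)-s\big).\label{phiinf}
\end{equation}
The largest entry satisfies $u_1\geq U/d\rightarrow\infty$, so $\phi(u_1)-\phi(U)\rightarrow0$. Each of the other $d-1$ terms of (\ref{sum}) is at most $\sup_u\phi(u)$, and those entries can all be given any fixed value. It follows that
\begin{equation}
\frac{D^*(U,N,d)}{d-1}\rightarrow\kappa(s)=\sup_{u\geq1}\phi_s(u).\label{kappa}
\end{equation}
Now $\phi_s(1)=\gamma(s)$ and $\phi_s(2)=2\gamma(s)-s^2\log2$. Together with (\ref{gamma}), this shows that {\em $\kappa(s)=\gamma(s)$ if and only if $s\leq\alpha^*$.} So (\ref{gamma}) is asymptotically exact on its whole range, and the range cannot be extended. In particular, the urn $(U-1,1)$ stops being the worst at $\alpha^*$, well before the crossing with the balanced urn noted in \cite{jgk}.

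In the same limit, the bound (\ref{hmup}) per color tends to $\sum_{r\geq2}s^r/r$, which amounts to replacing every $w_r$ by $1$. This is strictly larger than $\kappa(s)$ for every $s$, because $w_3(1)=1/2$ and $w_2(u)\leq w_2(2)<1$ for $u\geq2$. At $s=1/2$ the bounds (\ref{stam}) and (\ref{hmup}) give $0.250$ and $0.193$, and the exact constant is $0.153$. At $s=0.7$ the three numbers are $0.817$, $0.504$ and $0.339$.

\section{Bayesian approach}

Let the one-particle space have dimension $d$, with $2\leq d\leq U$. Let $Q$ be any prior on the occupancy vectors of the universe, empty colors being allowed. The state of the system is $\hat\nu_Q=\sum_{\bar u}Q(\bar u)\hat\nu_{\bar u}$. It is exactly multinomial when $Q$ is multinomial \cite{spalvieri}. For a general prior we approximate it by a mixture
\[
\hat\rho_\mu=\int\hat\tau^{\otimes N}d\mu(\hat\tau),
\]
where $\mu$ is a probability measure on the one-particle density operators. The state $\hat\nu_{\rm emp}$ has this form: take the pure states $\sum_c\sqrt{p_c}\,e^{i\vartheta_c}\ket c$ with independent uniform phases.

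Averaging $\hat\nu_{\rm emp}$ over $Q$ and using the joint convexity of relative entropy, as is done in \cite{jgk}, gives
\begin{equation}
\min_\mu D(\hat\nu_Q\|\hat\rho_\mu)\leq\sum_{\bar u}Q(\bar u)D(\bar u)\leq D^*(U,N,d).\label{convex}
\end{equation}
For the converse, fix $\bar u$ and $\mu$. Measuring the color of each particle of $\hat\rho_\mu$ and counting gives
\[
P_\mu(\bar n)=W(\bar n)\int\prod_ct_c^{n_c}\,d\mu,\quad t_c=\bra c\hat\tau\ket c.
\]
Attach the number $t_c/p_c$ to each ball of color $c$ in the urn. The mean of the $U$ numbers is at most $\sum_ct_c=1$. Maclaurin's inequality, integrated over $\mu$, then gives $E\{P_\mu(\bar n)/P_{\rm emp}(\bar n)\}\leq1$ under $P_{\bar u}$. By data processing and Jensen's inequality,
\[
D(\hat\nu_{\bar u}\|\hat\rho_\mu)\geq D(\bar u)-E\left\{\log\frac{P_\mu(\bar n)}{P_{\rm emp}(\bar n)}\right\}\geq D(\bar u).
\]
So the canonical state is the best mixture for every eigenstate of the universe. For $\bar u=(1,\ldots,1)$ the classical form of this step is the converse of \cite{song}. Closely related facts are known for the separable states closest to Dicke states and to their mixtures \cite{wei,zhu}.

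Concentrating $Q$ on the worst universe of Section IV, we obtain
\begin{equation}
\max_Q\min_\mu D(\hat\nu_Q\|\hat\rho_\mu)=D^*(U,N,d).\label{minimax}
\end{equation}
The same identity holds classically. An exchangeable sequence of length $U$ is a mixture of urns. Given the counts of its first $N$ terms, all their orderings are equally likely, and the same is true for a mixture of independent and identically distributed (i.i.d.) sequences. The relative entropy between the sequences is therefore that between the counts, to which the argument above applies.

Hence {\em the smallest number $\varepsilon$ such that the first $N$ terms of every exchangeable sequence of length $U$ on $d$ letters are within relative entropy $\varepsilon$ of a mixture of i.i.d.\ sequences is the number $D^*(U,N,d)$ in (\ref{main}).} By (\ref{stam}) and (\ref{hmlow}) it has order $(d-1)N^2/U^2$ for all $2\leq d\leq U$ and $N\leq U/2$. The linear dependence on the alphabet size is thus necessary.

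\section{Quantum entropy and empirical information}

In this section and in the next one, $d\geq2$ and $N\leq U/2$. We have $S(\hat\nu_{\bar u})=-E\{\log P_{\rm emp}(\bar n)\}-D(\bar u)$, with the expectation under $P_{\bar u}$. Since the two distributions have the same means,
\begin{equation}
\begin{gathered}
\Delta(\bar u)=D(\bar u)+\sum_cF_c,\\
F_c=E\{\log(b_c!)\}-E\{\log(n_c!)\},
\end{gathered}\label{decomposition}
\end{equation}
where $b_c$ is binomial with parameters $(N,p_c)$. Hoeffding's comparison of sampling with and without replacement \cite{hoeffding} gives $F_c\geq0$. The resulting sign of $\Delta$ belongs to a familiar family of maximum entropy results, see \cite{yu,daly}. When all the colors are macroscopically occupied, the Gaussian approximation of the entropy \cite{popkov} suggests $\Delta\approx-\frac{d-1}2\log(1-\alpha)$. We show that, up to a factor $1+O(1/U)$, no universe exceeds this value.

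Fix a color, drop its index and put $\lambda=Np=\alpha u$. Let $X_j$ be the number of balls of that color in the first $j$ draws without replacement, and let $Y_l$ be an independent binomial variable with parameters $(l,p)$. Following Lindeberg's method, we change one draw at a time. With $T_j=E\{\log((X_j+Y_{N-j})!)\}$ we have $F=T_1-T_N$. For $1\leq j\leq N-1$ and $l=N-1-j$,
\begin{align*}
T_j-T_{j+1}&=E\left\{\Big(p-\frac{u-X_j}{U-j}\Big)\log(X_j+Y_l+1)\right\}\\
&=\frac{E\{(X_j-jp)\log(X_j+Y_l+1)\}}{U-j}.
\end{align*}
Continue the draws until the urn is empty, and let $\xi_a$ indicate that draw $a$ has the given color. Then $U(X_j-jp)=\sum_{a\leq j<b}(\xi_a-\xi_b)$, a sum of $j(U-j)$ terms. Each term takes each of the values $\pm1$ with probability $pqU/(U-1)$. In both cases the remaining $j-1$ draws that form $X_j$ contribute $X'\sim{\rm Hyp}(U-2,u-1,j-1)$. Hence, for any function $f$,
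\begin{align*}
&E\{(X_j-jp)f(X_j)\}\\
&\qquad=\frac{j(U-j)pq}{U-1}E\{f(X'+1)-f(X')\}.
\end{align*}
With $K_j=X'+Y_l$, a sum of independent terms, we get
\begin{equation}
F=\frac{pq}{U-1}\sum_{j=1}^{N-1}jG_j,\quad G_j=E\left\{\log\frac{K_j+2}{K_j+1}\right\}.\label{F}
\end{equation}

We have $E\{K_j\}\leq(N-2)u/(U-2)\leq\lambda$. Also,
\[
\frac1{K+3/2}\leq\log\frac{K+2}{K+1}\leq1,\quad K\geq0.
\]
By Jensen's inequality, $1/(\lambda+3/2)\leq G_j\leq1$, and so
\begin{equation}
\frac{q(N-1)}{2(U-1)}\cdot\frac\lambda{\lambda+3/2}\leq F\leq\frac{qN}{2(U-1)}\,\lambda.\label{Feasy}
\end{equation}

The optimal constant needs a finer upper bound. For $z\in[0,1]$ let $x=1-z$, $\Psi_0=E\{z^{X'}\}$, and $\Psi=E\{z^{K_j}\}=\Psi_0\,(1-px)^l$. By (\ref{frullani}),
\begin{equation}
G_j=\int_0^1\Psi\,\frac x{L(x)}\,dz.\label{Gint}
\end{equation}
We construct a probability generating function $M(z)$, of mean at most $\lambda$, such that
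\begin{equation}
M'(z)\geq(N-1)p\,\Psi\left(1-\frac x{8-4x}\right).\label{M}
\end{equation}

Suppose first that $p>1/2$. Then $(u-1)/(U-2)\geq p$, and Maclaurin's inequality gives $\Psi_0\leq(1-px)^{j-1}$. So $\Psi\leq(1-px)^{N-2}$, and $M=(1-px)^{N-1}$ satisfies (\ref{M}).

Suppose now that $p\leq1/2$. Let $\Phi(z)$ be the generating function of ${\rm Hyp}(U-1,u,j)$, and take $M=\Phi\,(1-px)^l$. Its mean is at most $(N-1)u/(U-1)\leq\lambda$. Differentiating term by term,
\[
\Phi'=\frac{ju}{U-1}\Psi_0\geq jp\,\Psi_0.
\]
In the urn that defines $\Phi$, a given marked ball is drawn with probability $a=j/(U-1)$. Conditioning on whether it is drawn,
\begin{align*}
\Phi&=az\Psi_0+(1-a)E\left\{z^{X'}\Big(1-x\,\frac{u-1-X'}{U-1-j}\Big)\right\}\\
&\geq\Psi_0\Big(1-ax-\frac{u-1}{U-1}x\Big)\geq\Psi_0\,(1-ax-px).
\end{align*}
The two estimates give
\[
M'\geq p\Psi\left(j+l-\frac{jl}{U-1}\cdot\frac x{1-px}\right).
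\]
Here $j+l=N-1$, so $jl\leq(N-1)^2/4\leq(N-1)(U-1)/8$. Since $1-px\geq1-x/2$, inequality (\ref{M}) follows.

By (\ref{gregory}),
\begin{align*}
\frac x{L(x)}&\leq1-\frac x2-\frac{x^2}{12}\leq1-\frac x2-\frac{x^2}{64-32x}\\
&=\Big(1-\frac{3x}8\Big)\Big(1-\frac x{8-4x}\Big).
\end{align*}
We insert this and (\ref{M}) in (\ref{Gint}) and integrate by parts:
\begin{align*}
(N-1)pG_j&\leq\int_0^1M'(z)\Big(1-\frac{3(1-z)}8\Big)dz\\
&=1-\frac58M(0)-\frac38\int_0^1M(z)\,dz.
\end{align*}
Jensen's inequality gives $M(z)\geq z^\lambda$, so the last integral is at least $1/(\lambda+1)$. Since $\lambda\leq u/2$ and $u\geq1$, we have $3/(8(\lambda+1))\geq1/(2(u+1))$. Equation (\ref{F}) then yields
\begin{equation}
F\leq\frac{qN}{2(U-1)}\left(1-\frac1{2(u+1)}\right).\label{Fup}
\end{equation}

A weakly occupied color can raise $D$, but by (\ref{Fup}) it lowers $F$. To compare the two effects, let
\[
\phi_\infty=\frac12\sum_{r\geq2}\frac{\pi_r}r\leq\frac12\big(-\log(1-\alpha)-\alpha\big).
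\]
Since $\pi_r\leq\alpha2^{1-r}$, we have $\phi(u)-\phi_\infty\leq\alpha\,\sigma(u)$, where
\[
\sigma(u)=\sum_{r\geq2}\frac{2^{1-r}}r\max\Big(w_r(u)-\frac12,\,0\Big).
\]
From (\ref{w}) and (\ref{wsmall}), $\sigma(1)=1/8$ and
\[
\sigma(2)=\tfrac14\big(\tfrac32-2\log2\big)+\tfrac1{24}+\tfrac1{192}<\tfrac1{12}.
\]
Let $u\geq3$. By (\ref{w}), the quantity $(u+1)(w_r(u)-1/2)$ is at most $r/2$ for $u\leq r-1$, and it does not increase for $u\geq r-1$. We bound it by its value at $u=3$ when $r=2,3$, and by $r/2$ when $r\geq4$:
\[
(u+1)\sigma(u)\leq0.068+\frac{0.137}3+\frac18<\frac14.
\]
Thus, for every $u\geq1$,
\begin{equation}
\phi(u)-\phi_\infty\leq\frac\alpha{4(u+1)}.\label{excess}
\end{equation}

We add (\ref{Fup}) and (\ref{excess}), and use $qN=\alpha(U-u)$:
\begin{align*}
F+\phi(u)-\phi_\infty&\leq\frac{qN}{2(U-1)}+\frac\alpha{4(u+1)}\cdot\frac{u-1}{U-1}\\
&\leq\frac{qN}{2(U-1)}+\frac\alpha{4(U-1)}.
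\end{align*}
Now we sum over the colors. We have $\sum_cq_c=d-1$ and $d\leq2(d-1)$. Also $\phi(U)\geq\phi_\infty$, because $w_r(U)\geq1/2$ for $r\leq N$. Equations (\ref{sum}) and (\ref{decomposition}) give
\[
\Delta(\bar u)\leq(d-1)\left(\phi_\infty+\frac\alpha2+\frac\alpha{U-1}\right).
\]
Since $\alpha\leq-\log(1-\alpha)$, we conclude that {\em for every universe and every $N\leq U/2$,}
\begin{equation}
\Delta(\bar u)\leq\frac{U+1}{U-1}\cdot\frac{d-1}2\log\frac U{U-N}.\label{entropy}
\end{equation}

The constant is optimal. Let $U\rightarrow\infty$ with $N/U\rightarrow s\in(0,1/2]$ and $d=o(U)$, and take the flattest universe, whose entries all diverge. By (\ref{sum}) and (\ref{phiinf}), $D/(d-1)$ tends to $(-\log(1-s)-s)/2$. By (\ref{Feasy}) and (\ref{Fup}), $\sum_cF_c/(d-1)$ tends to $s/2$. Therefore
\begin{equation}
\frac{\max_{\bar u}\Delta(\bar u)}{d-1}\rightarrow\frac12\log\frac1{1-s}.\label{entropylimit}
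\end{equation}

\section{A gas with many occupied levels}

In a gas the number of occupied levels grows with the volume, and many of them may be rarely seen in the system. Define the effective number of levels
\[
d_{\rm eff}=\sum_c(1-p_c)\min(1,Np_c).
\]
We have $\lambda/(\lambda+3/2)\geq\frac25\min(1,\lambda)$ and $(N-1)/(U-1)\geq\alpha/2$. Since $U\geq4$, we also have $N/(U-1)\leq4\alpha/3$. Then (\ref{Feasy}) and (\ref{Fup}) give
\[
\tfrac1{10}\,\alpha\,d_{\rm eff}\leq\sum_cF_c\leq\tfrac23\,\alpha\,d_{\rm eff}.
\]
Moreover $Np_c\geq\alpha$, so $d_{\rm eff}\geq\alpha(d-1)$, and (\ref{gamma}) gives
\[
0\leq D(\bar u)\leq(d-1)\alpha^2\log2\leq\alpha\,d_{\rm eff}\log2.
\]
By (\ref{decomposition}), for every universe,
\begin{equation}
\frac1{10}\cdot\frac{Nd_{\rm eff}}U\leq\Delta(\bar u)\leq\frac32\cdot\frac{Nd_{\rm eff}}U.\label{twosided}
\end{equation}
So {\em the empirical information tends to zero if and only if $Nd_{\rm eff}/U\rightarrow0$.} The limit considered in \cite{spalvieri} is the case of fixed $N$ and $d$.

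This condition is strictly stronger than convergence of the state. For an integer $v\geq2$, take $U=v^5$ bosons spread evenly over $d=v^3$ levels, and $N=v^3$. Then $d_{\rm eff}=v^3-1$ and
\[
D(\bar u)\leq\frac{\log2}v\rightarrow0,\qquad
\Delta(\bar u)\geq\frac{v^3-1}{10v^2}\rightarrow\infty.
\]
By Pinsker's inequality, in the limit no measurement distinguishes one copy of this system from the canonical state. Yet the difference between the two entropies diverges.

\section{Future work}

Three questions are not settled here. First, when (\ref{threshold}) fails, the size of the worst cloud is given by the one-dimensional maximization (\ref{main}), and we have no closed form for it. Second, (\ref{entropy}) is proved only for $N\leq U/2$, and we have not found the largest fraction $s$ for which (\ref{entropylimit}) holds. Third, (\ref{minimax}) concerns mixtures of bosonic eigenstates. For coherent superpositions of them, $D^*(U,N,d)$ is only shown to be a lower bound on the worst-case error.

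\section{Conclusion}

The convergence of the bosonic occupancy state to the canonical state has been replaced by an exact statement at finite size. The relative entropy is a sum over the colors of a function with at most one inflection point, so it is largest for a condensate with a flat cloud. Its maximum is also the best possible error in the finite de Finetti theorem on $d$ letters, so the empirical and the Bayesian approaches have the same worst case.

The entropy behaves differently. For a system that is at most half of the universe, its error is asymptotically largest for the flat universe, which is the one that minimizes the relative entropy. That error is of first order in $N/U$, while the relative entropy is of second order. An environment large enough to make the state canonical may therefore be too small to make the error in the entropy vanish, and (\ref{twosided}) says how large it must be.

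\begin{thebibliography}{99}

\bibitem{popescu} S. Popescu, A. J. Short, and A. Winter, ``Entanglement and the foundations of statistical mechanics,'' {\em Nature Physics}, vol. 2, pp. 754--758, 2006.

\bibitem{goldstein} S. Goldstein, J. L. Lebowitz, R. Tumulka, and N. Zangh\`i, ``Canonical typicality,'' {\em Phys. Rev. Lett.}, vol. 96, 050403, 2006.

\bibitem{spalvieri} A. Spalvieri, ``Entropy of the canonical occupancy (macro) state in the quantum measurement theory,'' arXiv:2308.04472, 2023.

\bibitem{df} P. Diaconis and D. Freedman, ``Finite exchangeable sequences,'' {\em Ann. Probab.}, vol. 8, pp. 745--764, 1980.

\bibitem{stam} A. J. Stam, ``Distance between sampling with and without replacement,'' {\em Statistica Neerlandica}, vol. 32, pp. 81--91, 1978.

\bibitem{hm} P. Harremo\"es and F. Mat\'u\v{s}, ``Bounds on the information divergence for hypergeometric distributions,'' {\em Kybernetika}, vol. 56, pp. 1111--1132, 2020; arXiv:2002.03002.

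\bibitem{matus} F. Mat\'u\v{s}, ``Urns and entropies revisited,'' in {\em Proc. IEEE Int. Symp. Information Theory}, 2017, pp. 1451--1454.

\bibitem{jgk} O. Johnson, L. Gavalakis, and I. Kontoyiannis, ``Relative entropy bounds for sampling with and without replacement,'' arXiv:2404.06632, 2024.

\bibitem{gjk} L. Gavalakis, O. Johnson, and I. Kontoyiannis, ``Finite de Finetti bounds in relative entropy,'' arXiv:2407.12921, 2024.

\bibitem{song} R. Song, K. M. Attiah, and W. Yu, ``Coded downlink massive random access and a finite de Finetti theorem,'' {\em IEEE Trans. Inf. Theory}, 2025.

\bibitem{jeronimo} F. G. Jeronimo, P. Wu, and H. Xu, ``Optimal quantum de Finetti theorems via argmax rounding,'' arXiv:2608.02590, 2026.

\bibitem{ye} L. Ye, B. Bergh, and N. Datta, ``Quantum de Finetti theorems for states and channels in any distance measure,'' arXiv:2609.40343, 2026.

\bibitem{hlp} G. H. Hardy, J. E. Littlewood, and G. P\'olya, {\em Inequalities}, 2nd ed. Cambridge University Press, 1952.

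\bibitem{cheraghchi} M. Cheraghchi, ``Expressions for the entropy of basic discrete distributions,'' {\em IEEE Trans. Inf. Theory}, vol. 65, pp. 3999--4009, 2019.

\bibitem{wei} T.-C. Wei, ``Relative entropy of entanglement for certain multipartite mixed states,'' arXiv:0805.1090, 2008.

\bibitem{zhu} H. Zhu, L. Chen, and M. Hayashi, ``Additivity and non-additivity of multipartite entanglement measures,'' {\em New J. Phys.}, vol. 12, 083002, 2010.

\bibitem{hoeffding} W. Hoeffding, ``Probability inequalities for sums of bounded random variables,'' {\em J. Amer. Statist. Assoc.}, vol. 58, pp. 13--30, 1963.

\bibitem{yu} Y. Yu, ``On the maximum entropy properties of the binomial distribution,'' {\em IEEE Trans. Inf. Theory}, vol. 54, pp. 3351--3353, 2008.

\bibitem{daly} F. Daly, ``The binomial distribution maximises entropy among sums of negatively related indicators with fixed mean and support,'' arXiv:2610.26543, 2026.

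\bibitem{popkov} V. Popkov, M. Salerno, and G. Sch\"utz, ``Entangling power of permutation-invariant quantum states,'' {\em Phys. Rev. A}, vol. 72, 032327, 2005.

\end{thebibliography}

\end{document}
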